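\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Cone}{\mathcal C}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[$C^0$-inextendibility of warped black holes]
{Collapsing Fibers and the $C^0$-Inextendibility of Warped Black Hole Spacetimes}
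\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the black hole interior
$-f\,dt^2+f^{-1}dr^2+r^2\gamma_\Sigma$ has no continuous extension through
$r=0$ for every smooth negative function $f$ and every closed fiber of
dimension at least two. No growth, monotonicity, symmetry, or energy condition
is imposed, and neither assumption on the fiber can be dropped. The result
follows from two obstructions for doubly warped metrics: unboundedness of
either warping function, and collapse of a closed fiber at a power rate. Both
rest on a deformation that slides a causal curve along its own fiber trace. It
shows that the fibers of a globally hyperbolic warped product are
equicontinuous up to the future boundary of a continuous extension. When the
warping function is bounded, they are H\"older continuous with every exponent
below one. As an application, the maximal Birmingham-Kottler spacetimes with
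nonzero mass or charge are $C^0$-inextendible for every cosmological constant,
horizon structure, and complete fiber. So are the massless topological black
holes with closed fiber.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A continuous Lorentzian metric has no curvature tensor, so a curvature
singularity need not prevent an extension of class $C^0$. For Schwarzschild
spacetime, Sbierski found an obstruction that survives at this regularity:
certain spacelike distances diverge near $r=0$, although they would remain
bounded in a chart of an extension \cite{SbierskiSchw,SbierskiProof}. Mosani
\cite{Mosani} and Gunara \cite{Gunara} carried this mechanism over to warped
black holes with other fibers. It relies on unbounded stretching of the
$t$-direction, together with further control of causal curves near the
singularity.

This paper shows that the further control is unnecessary, and gives a second
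obstruction that applies when nothing is stretched. Together they settle the
extension problem at $r=0$ for every interior of the form
$-f\,dt^2+f^{-1}dr^2+r^2\gamma_\Sigma$ with a closed fiber of dimension at least
two.

All fibers below are connected, complete, and of positive dimension. Closed
means compact without boundary.

\subsection{The local obstruction}

For a Riemannian manifold $(\Sigma,\gamma_\Sigma)$ and smooth positive
functions $a,b,c$ on $(0,R)$, let
\begin{equation}\label{eq:metric}
 M_R=(0,R)_r\times\R_t\times\Sigma,\qquad
 g=-a(r)^2dr^2+b(r)^2dt^2+c(r)^2\gamma_\Sigma .
\end{equation}
We call the end $r=0$ \emph{$C^0$-inextendible} if no sequence in $M_R$ with
$r\to0$ converges in a $C^0$ extension. In particular, no timelike curve
reaches a boundary point there.

\begin{maintheorem}[Warped spacelike singularities]\label{thm:local}
The end $r=0$ of \eqref{eq:metric} is $C^0$-inextendible under either of the
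following assumptions.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item One of the functions $b,c$ is unbounded as $r\searrow0$.
\item The fiber is closed, $\dim\Sigma\ge2$, and there are $C,\beta>0$ and
compact intervals $I_j\subset(0,R)$ with $\max I_j\to0$ such that
\begin{equation}\label{eq:collapse}
 0<\ell_j:=\int_{I_j}ab\,dr\longrightarrow0,\qquad
 \max_{I_j}c\le C\ell_j^{\,\beta}.
\end{equation}
\end{enumerate}
\end{maintheorem}

The integral $u=\int ab\,dr$ is an affine parameter on radial null geodesics.
Condition \eqref{eq:collapse} holds whenever $u(r)=\int_0^rab$ is finite and
$c\le Cu^\beta$, as one sees from dyadic intervals in $u$. The choice
$a=(-f)^{-1/2}$, $b=(-f)^{1/2}$, $c=r$ gives $u=r$, and hence the following.

\begin{corollary}[Arbitrary black hole interiors]\label{cor:f}
Let $f$ be any smooth negative function on $(0,R)$, and let $\Sigma$ be closed
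with $\dim\Sigma\ge2$. Then the end $r=0$ of
\begin{equation}\label{eq:block}
 g=-f(r)\,dt^2+f(r)^{-1}dr^2+r^2\gamma_\Sigma
\end{equation}
is $C^0$-inextendible.
\end{corollary}

The corollary includes interiors in which $f$ tends to a finite negative
limit. These occur in five-dimensional Gauss-Bonnet gravity
\cite{BoulwareDeser} and among the so-called integrable singularities
\cite{LukashStrokov,TelloOrtiz}. The corollary fails for circle fibers and for
noncompact fibers; see Remark~\ref{rem:sharp}. Theorem~\ref{thm:local} also
decides every power-law end with a closed fiber of dimension at least two
(Corollary~\ref{cor:power}).

The proof uses the following result, in which the base is arbitrary.

\begin{maintheorem}[Fibers at a continuous boundary]\label{thm:fibers}
Let $(Q,g_Q)$ be globally hyperbolic, let $(F,\gamma)$ be a Riemannian
manifold, and let $M=Q\times F$ carry the metric $g_Q+\psi^2\gamma$, where
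$\psi$ is smooth and positive on $Q$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item Suppose that $Q$ has smooth spacelike Cauchy hypersurfaces $S_j$ such
that $\inf_{S_j}\psi\to\infty$ and each compact set lies in $I^-(S_j)$ for
large $j$. Then no $C^0$ extension of $M$ has a future boundary point.
\item Suppose that $\psi$ is bounded, that $p$ is a future boundary point in a
$C^0$ extension, and that $0<\alpha<1$. There are a boundary chart $x$ at $p$
and constants $C,\lambda_0>0$ such that
\[
 |x(q,\omega)-x(q,\omega')|\le C\,d_F(\omega,\omega')^\alpha
\]
whenever $(q,\omega)$ lies near $p$ below the boundary graph and
$d_F(\omega,\omega')\le\lambda_0$.
\end{enumerate}
\end{maintheorem}

Boundary charts are described in Section~\ref{sec:boundary}. The idea behind
Theorem~\ref{thm:fibers} is to push a causal curve forward along its own fiber
trace, keeping the base curve and the fiber speed fixed. This moves the final
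point in any prescribed fiber direction and requires no isometry. The initial
point moves by no more than the same amount, and it can be kept in a compact
part of $M$.

For Theorem~\ref{thm:local}(ii) we use that a causal curve can travel a long
way in a collapsed fiber during a short time. Combined with the H\"older
estimate, this makes nearby points of a fiber almost causally related in the
chart, so that the fiber is close to a union of few curves. On the other hand,
some fiber must cut a spatial cube in half. These two facts are incompatible
when $\dim\Sigma\ge2$.

\subsection{The global application}

Let $f$ now be defined on $(0,\infty)$. A \emph{maximal base} for $f$ is a
Lorentzian surface obtained by gluing the blocks $-f\,dt^2+f^{-1}dr^2$ along all
their horizons; Definition~\ref{def:base} gives the precise requirement.
Degenerate horizons and identifications among the blocks are allowed.

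\begin{maintheorem}[Maximal warped black holes]\label{thm:global}
Let $f\in C^\infty((0,\infty))$ have isolated zeros and satisfy $f\ge-Cr^2$ for
large $r$. Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.3em]
\item $f\to+\infty$ as $r\searrow0$;
\item $f$ is negative and unbounded near $r=0$;
\item $f$ is negative near $r=0$, $\Sigma$ is closed, and $\dim\Sigma\ge2$.
\end{enumerate}
Then, for every maximal base $Q$, the spacetime
$(Q\times\Sigma,\ g_Q+r^2\gamma_\Sigma)$ is $C^0$-inextendible.
\end{maintheorem}

The charged Birmingham-Kottler metrics \cite{Kottler,Birmingham} have
$\dim\Sigma=n-1\ge2$, $\operatorname{Ric}_{\gamma_\Sigma}=(n-2)k\gamma_\Sigma$
with $k\in\{-1,0,1\}$, and
\begin{equation}\label{eq:BK}
 f(r)=k-\frac{2m}{r^{n-2}}+\frac{e^2}{r^{2n-4}}-\frac{2\Lambda}{n(n-1)}r^2 .
\end{equation}
Theorem~\ref{thm:global} applies to all of them with $(m,e)\ne(0,0)$. For closed
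fibers it also applies to the massless cases with a spacelike end at $r=0$
(Corollary~\ref{cor:BK}).

\subsection{Relation to earlier work}

The closest result is the local theorem of Gunara \cite{Gunara}. It assumes
that $\Sigma$ is closed, that $a/b$ and $a/c$ are integrable at zero, that $b/c$
is nonincreasing, and that $b\to\infty$. Theorem~\ref{thm:local}(i) drops all
but the last of these assumptions and weakens the last to unboundedness.
Theorem~\ref{thm:local}(ii) allows $b$ to be bounded. The global theorem of
\cite{Gunara} treats $m>0$, $e=0$, $\Lambda\le0$, and closed fibers. That paper
lists charge, positive $\Lambda$, degenerate horizons, repeated horizon
crossings, and the replacement of the monotonicity condition as further
problems. They are resolved here. Mosani's theorem \cite{Mosani} requires a
homogeneous orientable fiber.

Several tools are taken from earlier work. The boundary graph, the uniform
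bound for distances on spacelike slices, and the continuity argument that keeps
a causal homotopy in a chart are due to Sbierski \cite{SbierskiProof}; see also
\cite{GL}. The reduction to incomplete geodesics comes from
\cite{GLS,MinguzziSuhr}, and our analysis of their ends follows the pattern of
\cite{Gunara}. Case (a) of Theorem~\ref{thm:global} amounts to timelike
completeness, so it is an application of \cite{MinguzziSuhr}. The new
ingredients are the use of sliding, the H\"older estimate, and the covering
argument for collapsing fibers.

Dafermos and Rendall \cite{DafermosRendall} obstructed more regular extensions
by extending Killing fields to the boundary. Theorem~\ref{thm:fibers} plays a
similar role for continuous metrics. For expanding singularities,
Chru\'sciel and Klinger \cite{ChruscielKlinger} showed that an extension
boundary must be null. Theorem~\ref{thm:fibers}(i) excludes null boundaries as
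well for warped products. Related inextendibility theorems concern Kasner
\cite{Miethke}, FLRW models without particle horizons \cite{SbierskiFLRW},
Vaidya \cite{MSS}, and Kerr \cite{GunaraKerr}. We do not use them.

\subsection{Organization of the paper}

Section~\ref{sec:boundary} states the two boundary results that we quote and
prepares the chart. Theorem~\ref{thm:fibers} is proved in
Section~\ref{sec:fibers}, Theorem~\ref{thm:local} in Section~\ref{sec:local},
and Theorem~\ref{thm:global} in Section~\ref{sec:global}.
Section~\ref{sec:conclusion} lists the cases that remain undecided.

\section{Continuous extensions and boundary charts}\label{sec:boundary}

\subsection{Definitions and quoted results}

\begin{definition}[$C^0$ extension]
Let $(M,g)$ be a smooth, connected, time-oriented spacetime. A \emph{$C^0$
extension} is a $C^1$ isometric embedding of $M$ onto a proper subset of a
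connected manifold $\widetilde M$ of the same dimension with a continuous
Lorentzian metric $\widetilde g$. We identify $M$ with its image, which is
open. The \emph{future boundary} $\partial^+M$ consists of the points of
$\widetilde M\setminus M$ that are final points of piecewise-$C^1$ future
timelike curves otherwise contained in $M$.
\end{definition}

After passing to a double cover, we may assume that $\widetilde M$ is
time-oriented compatibly with $M$. Causal curves are taken to be Lipschitz.

The first quoted result is due to Minguzzi and Suhr
\cite[Theorem~2.3]{MinguzziSuhr}. The form below is \cite[Lemma~2.8]{Gunara}.

\begin{proposition}[A geodesic reaching the boundary]\label{prop:MS}
In every $C^0$ extension of $M$, some unit-speed timelike geodesic
$\zeta:[0,s_*)\to M$ with $s_*<\infty$ converges to a point of
$\widetilde M\setminus M$.
\end{proposition}

Write $x=(x^0,\mathbf x)\in\R\times\R^N$ for coordinates, $|\cdot|$ for the
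Euclidean norm, and $\eta$ for the Minkowski metric. The second result is
\cite[Proposition~2.2]{SbierskiProof}; see \cite[Lemma~2.10]{Gunara} for the
formulation with $C^1$ embeddings.

\begin{proposition}[Boundary chart]\label{prop:chart}
Let $M$ be globally hyperbolic, $p\in\partial^+M$, and $\epsilon>0$. There is a
chart centered at $p$, with image a rectangular box, in which $\partial_0$ is
future-directed and
\begin{equation}\label{eq:eps}
 |\widetilde g(X,X)-\eta(X,X)|\le\epsilon|X|^2 .
\end{equation}
Moreover, there is a Lipschitz function $h$ on the spatial part of the box, with
$h(0)=0$, such that $\Omega=\{x^0<h(\mathbf x)\}$ lies in $M$, and the graph of
$h$ lies in $\partial^+M$ and is achronal in the box.
\end{proposition}

\subsection{Confinement in a boundary chart}

Fix such a chart with $\epsilon\le1/10$, and identify points with their
coordinates. By \eqref{eq:eps}, future causal vectors belong to
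\[
 \Cone=\{X:|\mathbf X|\le2X^0\}.
\]
Nonzero vectors with $|\mathbf X|\le X^0/2$ are future timelike; we call them
\emph{steep}. Achronality makes $h$ $2$-Lipschitz. Consequently, a steep segment
in the box whose final point lies in $\Omega$ is contained in $\Omega$.

Put $\|x\|=|x^0|+|\mathbf x|/3$. We dilate the coordinates and multiply the
metric by the corresponding constant, so that the box contains
$\{\|x\|\le20\}$. This preserves \eqref{eq:eps} and all hypotheses of our
theorems. Define
\[
 W(\delta)=\{x\in\Omega:\|x\|<\delta\},\qquad W=W(20),\qquad
 Z=\{|\mathbf x|\le1,\ -3\le x^0<h(\mathbf x)\}.
\]
Then $Z\subset W(4)$. The bottom $Z\cap\{x^0=-3\}$ is a compact subset of $M$.
For $\delta<20$, the set
\[
 \overline W(\delta)=\{x\in\Omega:\|x\|\le\delta\}
\]
is closed in $M$. Indeed, adding the graph points with $\|x\|\le\delta$ makes it
compact, and these points do not belong to $M$.

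\begin{lemma}[Confinement]\label{lem:confine}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item Let $\sigma_\mu:[0,1]\to M$, $0\le\mu\le\mu_0$, be a continuous family of
future causal curves with all endpoints in $W$. If $\sigma_0$ lies in $W$, then
so does every $\sigma_\mu$.
\item The spacetime $W$ is globally hyperbolic.
\item Let $S$ be a smooth spacelike Cauchy hypersurface of $M$ whose
chronological past contains the bottom of $Z$. Then $S\cap Z$ is a $C^1$ graph
over $\{|\mathbf x|\le1\}$, and $d_S(z,z')\le3|\mathbf z-\mathbf z'|$ for
$z,z'\in S\cap Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both functions $x^0\pm|\mathbf x|/3$ increase along future causal curves in
$W$. Such a curve therefore lies in $\overline W(\delta)$ if its endpoints do.

For (i), choose $\delta<20$ so that all endpoints lie in $\overline W(\delta)$.
The condition $\sigma_\mu\subset W$ is open in $\mu$. It is equivalent to the
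closed condition $\sigma_\mu\subset\overline W(\delta)$, so it holds for all
$\mu$.

For (ii), note that $W$ is strongly causal. Each of its causal diamonds lies in
the intersection of a causal diamond of $M$ with some $\overline W(\delta)$,
which is a compact subset of $W$. This implies global hyperbolicity
\cite{BEE}.

For (iii), each vertical line in $Z$ is timelike, starts in $I^-(S)$, and is
future-inextendible in $M$. It meets $S$ exactly once, and transversally. The
implicit function theorem gives a $C^1$ graph. Its tangent vectors are not
steep, so its slope is at most $2$. By \eqref{eq:eps}, a tangent vector $X$ has
length at most $3|\mathbf X|$. Now lift the straight segment from $\mathbf z$ to
$\mathbf z'$.
\end{proof}

\section{Fibers of a warped product near the boundary}\label{sec:fibers}

In this section $M=Q\times F$ is as in Theorem~\ref{thm:fibers}. Since $F$ is
complete, $M$ is globally hyperbolic, and $S\times F$ is a Cauchy hypersurface
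whenever $S$ is one in $Q$ \cite{BEE}. We suppose that $\partial^+M$ is nonempty
and use the chart of Section~\ref{sec:boundary}.

A \emph{displacement} of $(q,\omega)$ of size $\lambda$ is a point
$(q,\omega')$ with $d_F(\omega,\omega')=\lambda$. We write
$P(\delta,\rho,\lambda)$ for the following assertion:
\begin{quote}
If $z\in W(\delta)$ and $z'$ is a displacement of $z$ of size at most
$\lambda$, then $z'\in W$ and $|z'-z|\le\rho$.
\end{quote}

\subsection{Sliding of causal traces}

\begin{lemma}[Sliding]\label{lem:slide}
Let $\sigma=(q,\omega):[0,1]\to M$ be a $C^1$ future timelike curve, and let
$\chi:[0,\lambda]\to F$ be a unit-speed path with $\chi(0)=\omega(1)$. There is
a continuous family of future causal curves $\sigma_\mu$, $0\le\mu\le\lambda$,
with $\sigma_0=\sigma$ and $\sigma_\mu(1)=(q(1),\chi(\mu))$, such that
$\sigma_\mu(0)$ is a displacement of $\sigma(0)$ of size at most $\mu$.
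\end{lemma}

\begin{proof}
Let $\ell(s)$ be the length of $\omega|_{[0,s]}$. Write $\omega=Y\circ\ell$ with
$Y$ $1$-Lipschitz, and continue $Y$ by $Y(\ell(1)+\mu)=\chi(\mu)$. Set
\[
 \sigma_\mu(s)=\bigl(q(s),\,Y(\ell(s)+\mu)\bigr).
\]
The base curve is unchanged. The fiber speed is at most
$\dot\ell=|\dot\omega|_\gamma$ almost everywhere, so $\sigma_\mu$ is future
causal. The statements about the endpoints follow from the formula.
\end{proof}

\begin{proposition}[Equicontinuity]\label{prop:equi}
For every $\rho>0$ there is $\lambda>0$ such that $P(10,\rho,\lambda)$ holds.
\end{proposition}

\begin{proof}
It suffices to prove $P(10,10\rho,\lambda)$ for $\rho\le1/100$. The set
\[
 K=\{\|x\|\le12,\ x^0\le h(\mathbf x)-\rho\}
\]
is compact in $W$. Hence there is $\lambda>0$ such that displacements of size at
most $\lambda$ take each point of $K$ to a point of $W$ within coordinate
distance $\rho$.

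Let $\chi$ be a unit-speed path in $F$ of length $\mu_0\le\lambda$, and suppose
first that $z_\mu=(q,\chi(\mu))$ lies in $W(11)$ for all $\mu$. The point
$w=z_0-(\rho,\mathbf0)$ belongs to $K$. Apply Lemma~\ref{lem:slide} to the
vertical segment from $w$ to $z_0$. All endpoints of the resulting family lie
in $W$, so the whole family does, by Lemma~\ref{lem:confine}(i). Thus
$z_{\mu_0}-w'\in\Cone$ for some $w'$ with $|w'-w|\le\rho$. For
$X=z_{\mu_0}-z_0$ this gives
\[
 X^0\ge-2\rho,\qquad |\mathbf X|\le2(X^0+2\rho)+\rho .
\]
The same argument for the reversed path gives $X^0\le2\rho$. Therefore
$|X|\le10\rho$.

Now let $z_0\in W(10)$ and let $\chi$ be a minimizing geodesic of length at most
$\lambda$. As long as $z_\mu$ has stayed in $W(11)$, it lies in
$\overline W(10+20\rho)$. This set is closed in $M$ and contained in $W(11)$.
So $z_\mu$ never leaves $W(11)$, and the estimate holds along all of $\chi$.
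\end{proof}

\subsection{Divergent warping functions}

\begin{proof}[Proof of Theorem~\ref{thm:fibers}\textup{(i)}]
Suppose that there is a future boundary point. Choose $\lambda$, smaller than
half the diameter of $F$, so that $P(10,1/2,\lambda)$ holds. For large $j$,
Lemma~\ref{lem:confine}(iii) applies to $\widehat S_j=S_j\times F$. This
hypersurface meets the vertical axis at a point $z_j$, and $z_j\to0$ because
every compact part of the axis eventually lies in its past.

Let $z_j'$ be a displacement of $z_j$ of size exactly $\lambda$. For large $j$
it lies in $\widehat S_j\cap Z$, and
\[
 \lambda\inf_{S_j}\psi\le d_{\widehat S_j}(z_j,z_j')\le\tfrac32 .
\]
This contradicts $\inf_{S_j}\psi\to\infty$.
\end{proof}

\subsection{The H\"older estimate}

Assume now that $\psi\le\psi_0$. We improve the modulus of continuity from one
scale to the next, using time separations as approximate coordinates.

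Let $T$ be the time separation of $W$. By Lemma~\ref{lem:confine}(ii), it is
continuous, and it is realized by a timelike geodesic wherever it is positive.
If $w,z\in W$ and $T(w,z)>0$, then
\begin{equation}\label{eq:Tupper}
 T(w,z)^2\le-\eta(z-w,z-w)+\epsilon|z-w|^2 .
\end{equation}
This follows by comparison with the constant Lorentzian metric
$\eta-\epsilon|\cdot|^2$, for which straight segments maximize length. If $z-w$
is steep, the straight segment lies in $W$, and it gives
\begin{equation}\label{eq:Tlower}
 T(w,z)^2\ge-\eta(z-w,z-w)-\epsilon|z-w|^2 .
\end{equation}

\begin{lemma}[Improvement of scale]\label{lem:improve}
Let $\delta\le10$, $\rho\le10^{-3}$, and $\lambda\le\rho/\psi_0$. Then
\[
 P(\delta,\rho,\lambda)\quad\Longrightarrow\quad
 P(\delta-2\rho,\ 250\epsilon\rho,\ \epsilon\lambda).
\]
\end{lemma}

\begin{proof}
Let $z\in W(\delta-2\rho)$. Let $z_\mu$, $0\le\mu\le\mu_0\le\epsilon\lambda$,
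move from $z$ to $z'$ along a unit-speed geodesic of $F$. By hypothesis,
$|z_\mu-z|\le\rho$ and $z_\mu\in W(\delta)$. For $|\mathbf e|\le1$ put
\[
 w=z-(8\rho,\,2\rho\,\mathbf e)\in W .
\]
The vector $z_\mu-w$ has time component in $[7\rho,9\rho]$ and spatial norm at
most $3\rho$, so it is steep. From \eqref{eq:Tupper} and \eqref{eq:Tlower},
\begin{equation}\label{eq:Tsize}
 T(w,z_\mu)\ge5\rho,\qquad
 T(w,x)\le11\rho\quad\text{for }x\in W\text{ with }|x-z|\le2\rho .
\end{equation}

\smallskip
\noindent\emph{A bound for the fiber momentum.}
Let $\zeta=(q,\omega):[0,\tau]\to W$ be a unit-speed maximizing geodesic from
$w$ to $z_\mu$. The quantity $J=\psi^2|\dot\omega|_\gamma$ is constant along it
\cite[Chapter~7]{ONeill}. We claim that
\begin{equation}\label{eq:J}
 J\le25\rho/\lambda .
\end{equation}
If $J\le\psi_0^2\lambda/\tau$, this follows from $\psi_0\lambda\le\rho$ and
$\tau\ge5\rho$. Otherwise $v=|\dot\omega|_\gamma$ exceeds $\lambda/\tau$
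everywhere. Write $\omega=Y\circ\ell$ with $Y$ of unit speed, and slow down the
fiber trace:
\[
 \zeta_\kappa(s)=\bigl(q(s),\,Y(\ell(s)-\kappa s/\tau)\bigr),
 \qquad 0\le\kappa\le\lambda .
\]
Then
\[
 -g(\dot\zeta_\kappa,\dot\zeta_\kappa)
 =1+\psi^2\frac\kappa\tau\Bigl(2v-\frac\kappa\tau\Bigr)
 \ge1+\frac{J\kappa}\tau .
\]
These curves are timelike and start at $w$. Their final points are
displacements of $z_\mu$ of size at most $\lambda$, so they lie in $W$ within
$2\rho$ of $z$. By Lemma~\ref{lem:confine}(i), $\zeta_\lambda$ lies in $W$.
Comparing its length with \eqref{eq:Tsize} gives
$\tau^2+J\tau\lambda\le121\rho^2$, and \eqref{eq:J} follows.

\smallskip
\noindent\emph{Return to the coordinates.}
Vary $\zeta$ smoothly, keeping $w$ fixed and moving the final point along the
curve $\mu\mapsto z_\mu$. The lengths of the varied curves form a smooth lower
support function for $\mu\mapsto T(w,z_\mu)$. By the first variation formula,
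its slope at the point of contact has absolute value at most $J$. A continuous
function with such supports at every point is Lipschitz with the same bound.
Thus $|T(w,z')-T(w,z)|\le25\epsilon\rho$, and
\[
 |T(w,z')^2-T(w,z)^2|\le550\epsilon\rho^2 .
\]
Put $X=z'-z$. At each of $z,z'$, the error term in \eqref{eq:Tupper} and
\eqref{eq:Tlower} is at most $90\epsilon\rho^2$. Hence
\[
 \bigl|\eta(X,X)-16\rho X^0+4\rho\,\mathbf e\cdot\mathbf X\bigr|
 \le730\epsilon\rho^2\qquad(|\mathbf e|\le1).
\]
Maximize over $\mathbf e$ and use
$|\eta(X,X)|\le\rho(|X^0|+|\mathbf X|)$. The result is
$15|X^0|+3|\mathbf X|\le730\epsilon\rho$, so $|X|\le250\epsilon\rho$.
\end{proof}

\begin{proposition}[H\"older continuity]\label{prop:holder}
Let $0<\alpha<1$, and suppose that
$250\epsilon\le\min\{1/2,\epsilon^\alpha\}$. There are $C,\lambda_0>0$ such that
$P(9,C\lambda^\alpha,\lambda)$ holds for $0<\lambda\le\lambda_0$.
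\end{proposition}

\begin{proof}
Put $\rho_0=10^{-3}$. Proposition~\ref{prop:equi} gives
$\lambda_0\le\rho_0/\psi_0$ with $P(10,\rho_0,\lambda_0)$. Set
$\rho_i=(250\epsilon)^i\rho_0$ and $\lambda_i=\epsilon^i\lambda_0$. Then
$\lambda_i\le\rho_i/\psi_0$ and $\sum_i2\rho_i<1$. Induction with
Lemma~\ref{lem:improve} gives $P(9,\rho_i,\lambda_i)$ for every $i$. If
$\lambda_{i+1}<\lambda\le\lambda_i$, then
$\rho_i\le\rho_0\bigl(\lambda/(\epsilon\lambda_0)\bigr)^\alpha$.
\end{proof}

Since $\epsilon$ in Proposition~\ref{prop:chart} is arbitrary, this proves
Theorem~\ref{thm:fibers}(ii).

\section{Warped spacelike singularities}\label{sec:local}

\subsection{Reduction to the future boundary}

The conclusion of Theorem~\ref{thm:local} does not depend on the time
orientation, so we let $r$ decrease toward the future. Over a compact
$r$-interval, a causal curve has a projection of finite length in the complete
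manifold $\R\times\Sigma$. The levels of $r$ are therefore Cauchy
hypersurfaces, and $r\to0$ on every future-inextendible causal curve.

The same reasoning applies to $(0,R)\times\Sigma$ and to $(0,R)\times\R$. Thus
$M_R$ is a warped product as in Theorem~\ref{thm:fibers} in two ways, with
\begin{equation}\label{eq:twoways}
 (F,\psi)=(\R,b)\qquad\text{and}\qquad(F,\psi)=(\Sigma,c).
\end{equation}

\begin{lemma}[Limit points]\label{lem:limit}
If $\partial^+M_R$ is empty in a given extension, then no sequence with $r\to0$
converges in that extension.
\end{lemma}

\begin{proof}
Suppose that $z_j\to p$ and $r(z_j)\to0$. Take coordinates centered at $p$ with
$\widetilde g_p=\eta$ and $\partial_0$ future-directed. Fix a point $x$ slightly
above $p$ on the vertical axis. For large $j$ the straight segment from $z_j$ to
$x$ is future timelike. It stays in $M_R$, since a first exit point would belong
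to $\partial^+M_R$. Hence $x\in M_R$ and $r(z_j)>r(x)>0$, a contradiction.
\end{proof}

\subsection{Collapse of a closed fiber}

\begin{proposition}[The bounded case]\label{prop:collapse}
Assume hypothesis \textup{(ii)} of Theorem~\ref{thm:local}, and suppose that $b$
and $c$ are bounded on $(0,R)$. Then $\partial^+M_R$ is empty in every $C^0$
extension.
\end{proposition}

\begin{proof}
Let $\nu=\dim\Sigma\ge2$. We may assume $\beta\le1/2$. Choose $\alpha\in(0,1)$
with
\begin{equation}\label{eq:alpha}
 \tfrac14(\nu-1)\beta>\nu(1-\alpha).
\end{equation}
Suppose that a future boundary point exists, and take a boundary chart to which
Proposition~\ref{prop:holder} applies. Use that proposition for both
decompositions \eqref{eq:twoways}. It shows that if $z=(r,t,\omega)\in W(8)$ and
$z'=(r,t',\omega')$, then
\begin{equation}\label{eq:H}
 z'\in W,\qquad
 |z'-z|\le C\bigl(|t-t'|+d_\Sigma(\omega,\omega')\bigr)^\alpha,
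\end{equation}
provided that the quantity in parentheses is below a fixed threshold.

Below, $j$ is large and all constants are independent of $j$. Put
$\rho=\ell_j/2$. Define $u$ by $du=ab\,dr$, normalized so that $I_j$ becomes
$\{|u|\le\rho\}$. In this slab,
\[
 g=-b^{-2}du^2+b^2dt^2+c^2\gamma_\Sigma,\qquad c\le C\rho^\beta .
\]

\smallskip
\noindent\emph{A fiber with a large projection.}
By Lemma~\ref{lem:confine}(iii), the slice $\{u=0\}$ meets $Z$ in a graph. Fix a
closed cube $D$ in the unit ball of $\R^{\nu+1}$, and use the graph to regard
$t$ as a continuous function on $D$. Let $t_*$ be a median of this function.

Choose $\mathbf x,\mathbf x'\in D$ independently and uniformly. With probability
at least $1/4$ we have $t(\mathbf x)\le t_*\le t(\mathbf x')$. Join the two
points by changing one coordinate at a time. On that event, one of the $\nu+1$
segments meets $\{t=t_*\}$. Hence, for some $i$, the $i$th segment meets this
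level set with probability at least $1/(4\nu+4)$. The coordinates that are
constant on that segment are uniformly distributed on a face of $D$. So the
projection of $\{t=t_*\}$ to this face has relative measure at least
$1/(4\nu+4)$.

Let $A\subset\Sigma$ consist of those $\omega$ for which the point with $u=0$,
$t=t_*$, and fiber coordinate $\omega$ lies on the graph over $D$. Write
$\Psi(\omega)$ for the chart coordinates of that point. By \eqref{eq:H}, $\Psi$
is defined on a neighborhood of $A$ of fixed radius and satisfies a uniform
$\alpha$-H\"older estimate there. We have shown that
\begin{equation}\label{eq:lower}
 \text{any cover of $\Psi(A)$ by $K$ balls of radius $s$ satisfies }
 Ks^\nu\ge C^{-1}.
\end{equation}

\smallskip
\noindent\emph{Two causal balls at each point.}
We claim that there is a constant $\kappa>0$ with the following property. Set
$L=\kappa\rho^{1-\beta}$. For each $\omega\in A$ there are
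$\omega^+,\omega^-\in\Sigma$ with $d_\Sigma(\omega,\omega^\pm)\le L$ and
\begin{equation}\label{eq:balls}
 d_\Sigma(\omega',\omega^\pm)\le L\quad\Longrightarrow\quad
 \dist\bigl(\pm(\Psi(\omega)-\Psi(\omega')),\,\Cone\bigr)\le C\rho^\alpha .
\end{equation}

Follow the vertical line from $\Psi(\omega)$, upward for the sign $+$ and
downward for the sign $-$. Stop as soon as $x^0$ or $u$ has changed by $\rho$.
The upward line stops before reaching the graph of $h$, because $r\to0$ along
it. We obtain a timelike segment $\sigma\subset W(5)$ in the slab. Parametrize
it by $u$ and denote its components by $t(u)$ and $\omega(u)$. Then
$|\dot t|<b^{-2}$.

The projection of $\sigma$ to the $(u,t)$-plane may be almost null, so we modify
it. Put $\kappa_0=(\sup b)^{-2}$, and define $\hat t$ by
\[
 \hat t(0)=t_*,\qquad
 \frac{d\hat t}{du}=\operatorname{sgn}(\dot t)\max\{|\dot t|-\kappa_0,0\}.
\]
Let $\hat\sigma$ be the curve with $t$ replaced by $\hat t$. Since
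$|\hat t-t|\le\kappa_0\rho$, estimate \eqref{eq:H} places $\hat\sigma$ in
$W(6)$, within $C\rho^\alpha$ of $\Psi(\omega)$. Let $v$ be the Lorentzian speed
of its projection to the $(u,t)$-plane. The inequalities
$|d\hat t/du|\le|\dot t|$ and $|d\hat t/du|\le b^{-2}-\kappa_0$ give
\[
 v^2=b^{-2}-b^2\Bigl(\frac{d\hat t}{du}\Bigr)^2
 \ge\max\bigl\{c^2|\dot\omega|_{\gamma_\Sigma}^2-g(\dot\sigma,\dot\sigma),\
 \kappa_0\bigr\}.
\]
If $x^0$ changed by $\rho$, then $\sigma$ has length at least $\rho/2$.
Otherwise $u$ changed by $\rho$. In both cases,
$\int v\,|du|\ge\min\{1/2,\sqrt{\kappa_0}\}\,\rho$. Since $c\le C\rho^\beta$, we
can fix $\kappa$ so that
\[
 \int\frac vc\,|du|\ge\kappa\rho^{1-\beta}=L .
\]

Cut $\hat\sigma$ where this integral reaches $L$. Call the new endpoint $z^\pm$
and its fiber coordinate $\omega^\pm$. Since
$|\dot\omega|_{\gamma_\Sigma}\le v/c$, the retained fiber trace stays within $L$
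of $\omega^\pm$.

Given $\omega'$ as in \eqref{eq:balls}, replace that trace by a minimizing
geodesic from $\omega'$ to $\omega^\pm$, traversed with speed
$d_\Sigma(\omega',\omega^\pm)\,v/(cL)$. The new curve is causal and joins
$\Psi(\omega')$ to $z^\pm$. At each parameter it is a displacement of
$\hat\sigma$ of size at most $2L$. As $L\to0$, it lies in $W$ by \eqref{eq:H}.
Therefore $\pm(z^\pm-\Psi(\omega'))\in\Cone$. Together with
$|z^\pm-\Psi(\omega)|\le C\rho^\alpha$, this proves \eqref{eq:balls}.

\smallskip
\noindent\emph{Points whose balls overlap.}
Introduce the intermediate scales
\[
 \delta=\rho^{1-\beta/4},\qquad\theta=\rho^{1-\beta/2},\qquad
 \text{so that}\quad\rho\ll\delta\ll\theta\ll L\ll1 .
\]
Let $A_1$ be the set of $\omega\in A$ with
$d_\Sigma(\omega^+,\omega^-)\le2L-2\theta$, and let $A_2=A\setminus A_1$. Since
$\Sigma$ is closed, it has a $\theta$-dense subset with at most $C\theta^{-\nu}$
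elements.

For $\omega\in A_1$, choose an element $\omega'$ of this subset within $\theta$
of a midpoint of $\omega^+$ and $\omega^-$. Both cases of \eqref{eq:balls} apply
to $\omega'$. A vector within $C\rho^\alpha$ of both $\Cone$ and $-\Cone$ has
norm $O(\rho^\alpha)$. Hence $\Psi(A_1)$ is covered by $C\theta^{-\nu}$ balls of
radius $C\rho^\alpha$.

\smallskip
\noindent\emph{Points whose balls are almost tangent.}
Let $\omega\in A_2$ and put
$G=d_\Sigma(\omega^+,\cdot)+d_\Sigma(\omega^-,\cdot)$. Then
\[
 G\ge2L-2\theta\ \text{ on }\Sigma,\qquad G(\omega)\le2L,\qquad
 L-2\theta\le d_\Sigma(\omega,\omega^\pm)\le L .
\]
For large $j$, $2L$ is below the injectivity radius. So $G$ is smooth on the
ball of radius $L/4$ about $\omega$, and $|\Hess G|\le C/L$ there. Taylor's
formula over a distance $\sqrt{\theta L}$ in the direction of
$-\nabla G(\omega)$ gives $|\nabla G(\omega)|\le C\sqrt{\theta/L}$.
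Consequently, if $d_\Sigma(\omega,\omega')\le\delta$, then
\[
 G(\omega')\le2L+C\delta\sqrt{\theta/L}+C\delta^2/L\le2L+C\rho .
\]
Thus $\omega'$ lies within $C\rho$ of one of the two balls in \eqref{eq:balls}.
By the H\"older estimate, $\Psi(\omega')-\Psi(\omega)$ lies within
$C\rho^\alpha$ of $\Cone\cup(-\Cone)$. It follows that
\begin{equation}\label{eq:thin}
 |\Psi(\omega')-\Psi(\omega)|
 \le3|\Psi^0(\omega')-\Psi^0(\omega)|+C\rho^\alpha .
\end{equation}

\smallskip
\noindent\emph{The contradiction.}
Partition $A_2$ into at most $C\delta^{-\nu}$ sets of diameter at most $\delta$.
On each of them, $\Psi^0$ varies by at most $C\delta^\alpha$. Divide its range
into at most $C(\delta/\rho)^\alpha$ intervals of length $\rho^\alpha$. By
\eqref{eq:thin}, the points belonging to one set and one interval have images
in a ball of radius $C\rho^\alpha$.

Since $\theta^{-\nu}\le\delta^{-\nu}$, all of $\Psi(A)$ is covered by
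$K\le C\delta^{-\nu}(\delta/\rho)^\alpha$ such balls. Finally,
\[
 K\rho^{\alpha\nu}\le C\rho^{\,(\nu-\alpha)\beta/4-\nu(1-\alpha)}
 \longrightarrow0
\]
by \eqref{eq:alpha}. This contradicts \eqref{eq:lower}.
\end{proof}

\subsection{Proof of the local theorem and sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Under (i), there are $r_j\searrow0$ with $b(r_j)\to\infty$ or
$c(r_j)\to\infty$. Apply Theorem~\ref{thm:fibers}(i) to the corresponding
decomposition \eqref{eq:twoways} and the levels $r=r_j$. Then apply
Lemma~\ref{lem:limit}.

If (ii) holds and (i) fails, then $b$ and $c$ are bounded after we decrease $R$.
An extension restricts to an extension of the smaller spacetime, and that
spacetime contains the tail of every sequence with $r\to0$.
Proposition~\ref{prop:collapse} and Lemma~\ref{lem:limit} finish the proof.
\end{proof}

\begin{corollary}[Power-law ends]\label{cor:power}
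Let $\Sigma$ be closed with $\dim\Sigma\ge2$, and let $p_1,p_2\in\R$. The metric
$-dr^2+r^{2p_1}dt^2+r^{2p_2}\gamma_\Sigma$ has a continuous extension through
$r=0$ if and only if $p_1\ge0$ and $p_2=0$.
\end{corollary}

\begin{proof}
A negative exponent is excluded by Theorem~\ref{thm:local}(i). Let $p_1\ge0$ and
$u=r^{1+p_1}/(1+p_1)$. If $p_2>0$, then $c$ is a constant multiple of a positive
power of $u$, and Theorem~\ref{thm:local}(ii) applies. If $p_2=0$, put
$b=r^{p_1}$ and $v=t+\int b^{-2}du$. The metric becomes
$b^2dv^2-2\,du\,dv+\gamma_\Sigma$. It extends continuously to $u\le0$ if $b$ is
continued by its limit.
\end{proof}

\begin{remark}[The assumptions on the fiber]\label{rem:sharp}
Take $f=-1$ in \eqref{eq:block}, so that $g=-dr^2+dt^2+r^2\gamma_\Sigma$. If
$\Sigma$ is hyperbolic space, this is the Milne wedge times a line, which
extends inside Minkowski space. If $\Sigma$ is a circle with coordinate $\phi$,
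it is Misner space times a line. The substitution $s=r^2/2$,
$\varphi=\phi+\log r$ gives $g=2s\,d\varphi^2-2\,ds\,d\varphi+dt^2$, which is
smooth at $s=0$. Hence neither compactness nor $\dim\Sigma\ge2$ can be omitted
from Corollary~\ref{cor:f}.
\end{remark}

\section{Maximal Birmingham-Kottler spacetimes}\label{sec:global}

\subsection{Maximal bases}

Let $f$ be as in Theorem~\ref{thm:global}. A \emph{block} is $\R_t\times I$ with
the metric $-f\,dt^2+f^{-1}dr^2$, where $I$ is a component of $\{f\ne0\}$. Let
$r_*$ be a primitive of $1/f$ on $I$.

\begin{definition}[Maximal base]\label{def:base}
A \emph{maximal base} for $f$ is a connected time-oriented Lorentzian surface
$(Q,g_Q)$ with a smooth function $r:Q\to(0,\infty)$ such that:
\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=3em]
\item the set $\{f(r)\ne0\}$ is dense, and each of its components is a block;
\item a curve in a block along which $r$ tends to a zero $r_h$ of $f$ converges
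in $Q$ if $t+r_*$ or $t-r_*$ has a finite limit, and also if $t$ is constant and
$f'(r_h)\ne0$.
\end{enumerate}
\end{definition}

Condition (M2) says that both Eddington-Finkelstein horizons are attached at
each zero, together with the bifurcation point when the zero is simple. It
holds for the usual maximal extensions constructed by block gluing
\cite{Walker}, and in particular for the Kruskal domain used in \cite{Gunara}.

On a block, and hence on all of $Q$ by density,
\begin{equation}\label{eq:hess}
 g_Q(\nabla r,\nabla r)=f(r),\qquad \Hess r=\tfrac12f'(r)\,g_Q .
\end{equation}

\subsection{Finite proper-time ends}

\begin{proposition}[Ends of timelike geodesics]\label{prop:ends}
Let $\zeta=(q,\omega):[0,s_*)\to Q\times\Sigma$ be a unit-speed timelike
geodesic with $s_*<\infty$. Then either $\zeta$ converges in $Q\times\Sigma$, or
$r\to0$ along it. In case \textup{(a)} of Theorem~\ref{thm:global}, only the
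first alternative occurs.
\end{proposition}

\begin{proof}
The geodesic equations of a warped product \cite[Chapter~7]{ONeill} show that
$J=r^2|\dot\omega|_{\gamma_\Sigma}$ is constant, and that
\[
 g_Q(\dot q,\dot q)=-(1+J^2r^{-2}),\qquad
 \nabla_{\dot q}\dot q=J^2r^{-3}\nabla r .
\]
Put $V=f\,(1+J^2r^{-2})$. By \eqref{eq:hess},
\begin{equation}\label{eq:radial}
 \ddot r=-\tfrac12V'(r),\qquad \dot r^2+V(r)=\mathcal E,
\end{equation}
with $\mathcal E$ constant. These equations hold across every horizon. Within a
block, $E=f\dot t$ is constant and $E^2=\mathcal E$.

The lower bound for $f$ gives $|\dot r|\le Cr$ for large $r$, so $r$ is bounded
above. In case (a), $V\le\mathcal E$ also keeps $r$ away from zero.

Suppose that $r$ does not tend to zero. Along a sequence of times tending to
$s_*$, the pair $(r,\dot r)$ then stays in a compact subset of
$(0,\infty)\times\R$. The solution of \eqref{eq:radial} therefore extends
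smoothly past $s_*$, with a value $r_1>0$ there. The fiber trace has finite
length, so it converges. It remains to show that $q$ converges.

If $f(r_1)\ne0$, the tail of $q$ lies in one block and $\dot t$ is bounded. Thus
$q$ converges.

If $f(r_1)=0$ and $\mathcal E>0$, then $\dot r^2\to\mathcal E$, and the tail
again lies in one block. Choose the sign for which $E\mp\dot r\to2E$. Then
\[
 \frac d{ds}(t\pm r_*)=\frac{E\pm\dot r}f=\frac{1+J^2r^{-2}}{E\mp\dot r}
\]
is bounded, and (M2) applies.

The last possibility is $f(r_1)=0$ and $\mathcal E=0$, so that $\dot r(s_*)=0$.
If $f'(r_1)\ne0$, then $\ddot r(s_*)\ne0$. The tail lies in one block, $t$ is
constant on it, and (M2) applies again.

If $f'(r_1)=0$, uniqueness for \eqref{eq:radial} gives $r\equiv r_1$. Then
$\nabla r$ has zero norm and is orthogonal to the timelike vector $\dot q$, so
it vanishes at $q(0)$. By \eqref{eq:hess} and uniqueness, $r$ is constant on
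every geodesic of $Q$ issuing from $q(0)$. This contradicts the density in
(M1).
\end{proof}

\subsection{Global \texorpdfstring{$C^0$}{C0}-inextendibility}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Suppose that an extension exists, and take the geodesic $\zeta$ of
Proposition~\ref{prop:MS}. Its limit lies outside $Q\times\Sigma$. By
Proposition~\ref{prop:ends}, case (a) is impossible and $r\to0$ along $\zeta$.

Choose $R$ with $f<0$ on $(0,R)$. The tail of $\zeta$ lies in the part
$\{r<R\}$ of a single block times $\Sigma$. This is a spacetime
\eqref{eq:metric} with $b=(-f)^{1/2}$, $ab=1$, and $c=r$. The given extension
restricts to an extension of it in which a sequence with $r\to0$ converges. This
contradicts Theorem~\ref{thm:local}(i) in case (b), and Corollary~\ref{cor:f} in
case (c).
\end{proof}

\begin{corollary}[The Birmingham-Kottler family]\label{cor:BK}
Let $f$ be given by \eqref{eq:BK}, and let $Q$ be a maximal base. The spacetime
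$(Q\times\Sigma,\ g_Q+r^2\gamma_\Sigma)$ is $C^0$-inextendible in each of the
following cases:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item $(m,e)\ne(0,0)$, with arbitrary $k$ and $\Lambda$ and any complete fiber;
\item $m=e=0$, the fiber is closed, and either $k=-1$, or $k=0$ and $\Lambda>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In all these cases $f$ has finitely many zeros and is $O(r^2)$ at infinity. If
$e\ne0$ or $m<0$, hypothesis (a) of Theorem~\ref{thm:global} holds. If $e=0$ and
$m>0$, hypothesis (b) holds. In case (ii), hypothesis (c) holds.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusion}

For a closed fiber of dimension at least two, a continuous extension of
\eqref{eq:metric} through $r=0$ requires that both warping functions be bounded
and that $c$ not collapse at any power rate in the affine parameter. No metric
of the form \eqref{eq:block} with $f<0$ meets the second requirement. Stretching
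of the $t$-direction is therefore not needed for inextendibility of these
interiors; the collapse of the fiber suffices.

Some cases are not decided here. Theorem~\ref{thm:local} says nothing about
bounded warping functions that violate \eqref{eq:collapse}, for example when $c$
decays logarithmically in the affine parameter. Within the family
\eqref{eq:BK} with closed fiber, the remaining members have $m=e=0$ and either
$k=1$, or $k=0$ and $\Lambda<0$. Their ends at $r=0$ lie in static blocks, and
some of them do extend, since they include space forms with a central worldline
removed. Finally, Theorem~\ref{thm:fibers} holds over any globally hyperbolic
base, while the construction of the balls in \eqref{eq:balls} uses the
$t$-direction. A substitute for that step would extend Corollary~\ref{cor:f} to
time-dependent interiors.

\end{document}
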